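\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thmIntro}{Theorem}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\cork}{corank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\uasdim}{\overline{\asdim}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cU}{\mathcal{U}}

\title[Products with a factor of subexponential growth]{Regular maps to products with a factor of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hume, Mackay and Tessera that the hyperbolic plane has no regular map to $T_3\times Z$, where $T_3$ is the $3$-regular tree and $Z$ has polynomial growth. The proof consists of two counts of binary words. It applies to every $Z$ of subexponential growth, which confirms a conjecture of the same authors. We also give a direct proof of their corank inequality for regular maps between products of symmetric spaces and trees.
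\end{abstract}

\maketitle

\section{Introduction}

Regular maps are a common generalization of quasi-isometric embeddings, coarse embeddings and inclusions of bounded degree graphs \cite{BST}. A map $f:X\to Y$ of metric spaces is \textit{regular} if, for some constant $\kappa$,
\begin{itemize}
\item all $x,x'\in X$ satisfy $d(f(x),f(x'))\leq\kappa(1+d(x,x'))$; and
\item $\kappa$ unit balls of $X$ suffice to cover the preimage of any open unit ball of $Y$.
\end{itemize}
Among spaces of bounded geometry, regularity survives composition with quasi-isometries. So the choice of product metric does not matter, and we may include or omit the edges of a graph.

Throughout, $Z$ is the vertex set of a bounded degree graph, and $V_Z(r)$ is the largest cardinality of a closed ball of radius $r$ in $Z$. We say that $Z$ has \textit{subexponential growth} if $\frac1r\log V_Z(r)\to0$. The edges of $Z$ play no role, so $Z$ could equally be a net in any space of bounded geometry.

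\subsection{Non-embedding results}

Benjamini, Schramm and Tim\'ar asked whether $\HH^2$ admits a regular map to $T_3\times\R$ \cite[Question 5.2]{BST}. Buyalo and Schroeder had excluded quasi-isometric embeddings into $T_3\times\R^k$ \cite{BS-book}. Hume, Mackay and Tessera answered the question by excluding regular maps $\HH^2\to T_3\times Z$ for all $Z$ of polynomial growth \cite[Theorem 1]{HMT}. For $Z$ of subexponential growth they excluded quasi-isometric embeddings \cite[Theorem 2]{HMT}, and conjectured that there are no regular maps either \cite[\S1.4]{HMT}. Our main purpose is to give an elementary proof of both theorems, which establishes the conjecture as well.

\begin{thmIntro}\label{thm:plane}
If $Z$ has subexponential growth, then no map $\HH^2\to T_3\times Z$ is regular.
\end{thmIntro}

The remaining non-embedding theorem of \cite{HMT} concerns the \textit{corank} $\cork(X)=\dim X-\rk X$ of a symmetric space. It too has a short direct proof.

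\begin{thmIntro}\label{thm:corank}
Suppose that $X$ and $Y$ are symmetric spaces without compact factor, that $\ell,\ell'\in\N$, and that $Z$ has subexponential growth. If $X\times T_3^{\ell}$ admits a regular map to $Y\times T_3^{\ell'}\times Z$, then
\[
\cork(X)+\ell\leq\cork(Y)+\ell'.
\]
\end{thmIntro}

This is \cite[Theorem 3]{HMT} without the assumption that $Y$ is a product of real hyperbolic spaces. It rules out regular maps $\HH^{n+1}\to\HH^n\times Z$ and $T_3^n\to(\HH^2)^{n-1}\times Z$ for $n\geq2$. It does not imply Theorem~\ref{thm:plane}, where both sides of the inequality equal $1$.

\subsection{The method}

The hyperbolic plane contains a rooted binary tree in which each level is joined up into a path. Let $g$ be the $T_3$-coordinate of a regular map to $T_3\times Z$. We first show that every vertex $w$ has, on every later level, a descendant whose $g$-value is close to $g(w)$. Otherwise one point of $T_3$ would separate $g(w)$ from the image of all these descendants, and its fibre is too small to block every route down from $w$.

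Applying this to both children of each vertex gives Pascal's recursion. As a result, at least $\binom nk$ vertices of depth at most $n$ are sent to a ball of radius $O(k)$ in $T_3$. When $n/k$ is a large constant, there is no room for them in $T_3\times Z$.

\subsection{Comparison with earlier work}

The proof of \cite[Theorem 1]{HMT} goes through a new invariant, the uniform asymptotic dimension $\uasdim_{\poly(d)}$. Given a two-coloured cover of $\HH^2$ by pieces of slow growth, one shows that the pieces are quasi-convex quasi-trees, modifies the cover twice using planar topology, and then embeds iterated combs in unions of neighbouring pieces. Our proof of Theorem~\ref{thm:plane} needs no covers, quasi-convexity, boundary at infinity or planar topology.

It does keep two ideas from that proof. One is that sets of subexponential growth cannot cut off large regions of $\HH^2$; see \cite[\S5, Step 1]{HMT}, where it is attributed to Buyalo and Schroeder, and compare the study of coarse separation in \cite{BGT}. We use it in the form of a Kraft-type count of prefixes. The other is that each enlargement of a fibre should raise its degree of growth by one, which is what the combs show. Our binomial bound expresses this uniformly in the degree, and the uniformity is what gives the subexponential case.

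For Theorem~\ref{thm:corank} we claim only a shorter route. The scheme is that of Buyalo and Schroeder \cite{BS-corank}: make the map continuous, project the target along flats, and apply dimension theory. We combine it with the exponentially distorted sets of \cite[\S3.1]{HMT}. That paper already anticipates that techniques of Buyalo and Schroeder extend to regular maps, and Hume \cite{Hume} obtains related obstructions in terms of corank. The direct argument avoids the special covers of $\HH^2$, the embedding $\HH^d\to(\HH^2)^{d-1}$, the product formula and the Carnot geometry used in \cite{HMT}. It does not compute the subexponential asymptotic dimensions found there.

\subsection{Plan of paper}

Section~\ref{sec:plane} proves Theorem~\ref{thm:plane} from first principles. Section~\ref{sec:uasdim} notes that the same count recovers the value of $\uasdim_{\poly(d)}(\HH^2)$. Section~\ref{sec:corank}, which is independent of the other two, proves Theorem~\ref{thm:corank}.

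\section{Maps from the hyperbolic plane to trees}\label{sec:plane}

We use the standard dyadic model. Let $\Gamma$ be the graph whose vertices are the finite words in $\{0,1\}$, including the empty word $\varnothing$, and write $|w|$ for the length of $w$. Join each word $w$ to $w0$ and $w1$, and join two words of equal length when they are lexicographically consecutive. Thus, for fixed $w$ and $n$, the words $wu$ with $|u|=n$ form a path.

Place the word of length $n$ and binary value $j$ at the point $(j2^{-n},2^{-n})$ of the upper half-plane. In the hyperbolic metric, adjacent words are at most $2$ apart and distinct words are at least $\log2$ apart. In particular a unit ball of $\HH^2$ contains boundedly many words.

Theorem~\ref{thm:plane} will follow at once from the next statement.

\begin{proposition}\label{prop:binomial}
Let $T$ be a simplicial tree, let $\lambda\geq1$ be an integer, and let $g$ be a $\lambda$-Lipschitz map from the vertices of $\Gamma$ to those of $T$. Put
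\[
M(n,R)=\max_{w\in\Gamma,\ t\in T}\ \#\{u: |u|\leq n,\ d(g(wu),t)\leq R\}.
\]
If $\sum_n2^{-n}M(n,\lambda)<\infty$, then there is an integer $D\geq1$ such that
\[
M(n,Dk)\geq\binom nk\qquad\text{for all } n,k\geq0.
\]
\end{proposition}

We prove it in two steps.

\subsection*{Step 1: Descendants with nearly the same image}

\begin{lemma}\label{lem:return}
Under the hypotheses of Proposition~\ref{prop:binomial}, there is an integer $C$ such that, for every word $w$ and every $n\geq0$, some word $u$ of length $n$ satisfies $d(g(wu),g(w))\leq C$.
\end{lemma}

\begin{proof}
Choose $m$ with $\sum_{j\geq m}2^{-j}M(j,\lambda)<1$, and let $C=(m+2)\lambda$. Suppose that $d(g(wu),g(w))>C$ for all $u$ of length $n$. Let $t$ be the vertex at distance $(m+1)\lambda$ from $g(w)$ on the geodesic to $g(w0^n)$. The points $g(wu)$, in lexicographic order, move in steps of length at most $\lambda$ and stay more than $\lambda$ away from $t$. So they all lie in one component of $T\setminus\{t\}$, and $t$ separates each of them from $g(w)$.

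Hence every $u$ of length $n$ has a prefix $v$ with $d(g(wv),t)\leq\lambda$. Such a prefix has $|v|\geq m$, because $\lambda|v|\geq d(g(w),g(wv))\geq m\lambda$. At most $M(j,\lambda)$ of these prefixes have length $j$, and each of those begins $2^{n-j}$ of the words $u$. This gives the contradiction
\[
2^n\leq\sum_{j\geq m}2^{n-j}M(j,\lambda)<2^n.\qedhere
\]
\end{proof}

\subsection*{Step 2: Pascal's recursion}

\begin{proof}[Proof of Proposition~\ref{prop:binomial}]
Let $D=C+\lambda$, and set
\[
F_k=\{w: d(g(w),g(\varnothing))\leq Dk\},\qquad b(n,k)=\#\{w\in F_k:|w|\leq n\}.
\]
Fix $n,k\geq1$, and let $A$ be the set of words in $F_k$ of length exactly $n$. If $w\in F_{k-1}$ and $|w|<n$, then Lemma~\ref{lem:return}, applied to $w0$ and to $w1$, shows that both are prefixes of words in $A$. So $w$ has two children in the rooted tree formed by all prefixes of words in $A$. This tree has $\#A$ leaves, and therefore has fewer than $\#A$ vertices with two children. Thus $\#A\geq b(n-1,k-1)$, which gives
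\[
b(n,k)\geq b(n-1,k)+b(n-1,k-1).
\]
The empty word shows that $b(n,0)\geq1$ and $b(0,k)\geq1$. By induction $b(n,k)\geq\binom nk$, and $M(n,Dk)\geq b(n,k)$ by definition.
\end{proof}

\subsection*{Conclusion of proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
A regular map $\HH^2\to T_3\times Z$ restricts to a map $(g,h):\Gamma\to T_3\times Z$ which is at most $\mu$-to-one and has $\lambda$-Lipschitz coordinates, for some integers $\lambda,\mu\geq1$. A ball of radius $R$ in $T_3$ has at most $3\cdot2^R$ vertices, and $h(wu)$ is within $\lambda|u|$ of $h(w)$. Therefore
\[
M(n,R)\leq3\mu\,2^R\,V_Z(\lambda n).
\]
As $Z$ has subexponential growth, Proposition~\ref{prop:binomial} applies. Taking $L=2^{D+1}$ and $n=Lk$, we get
\[
L^k\leq\binom{Lk}{k}\leq3\mu\,2^{Dk}\,V_Z(\lambda Lk).
\]
So $V_Z(\lambda Lk)\geq2^k/(3\mu)$ for every $k$, contradicting subexponential growth.
\end{proof}

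\section{Uniform asymptotic dimension}\label{sec:uasdim}

Proposition~\ref{prop:binomial} allows trees of unbounded degree. For this reason it also yields \cite[Theorem 6]{HMT}, the result from which the polynomial case of Theorem~\ref{thm:plane} was originally deduced.

Let $X$ be a maximal $1$-separated subset of $\HH^2$. Given a cover $\cU$ of $X$ and $U\in\cU$, put $N^0_s(U)=U$, and let $N^{k+1}_s(U)$ be the union of the members of $\cU$ having a point within distance $s$ of $N^k_s(U)$. The inequality $\uasdim_{\poly(d)}(\HH^2)\leq p$ means that for every $r$ there is a cover $\cU=\cU_0\cup\dots\cup\cU_p$ of $X$ such that:
\begin{itemize}
\item distinct members of the same $\cU_i$ are at least $r$ apart; and
\item for all $k,s\geq1$, a ball of radius $\rho\geq1$ contains at most $C_{k,s}\rho^d$ points of any one set $N^k_s(U)$, for some constant $C_{k,s}$.
\end{itemize}

\begin{corollary}
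The equality $\uasdim_{\poly(d)}(\HH^2)=2$ holds for all $d\in\N$.
\end{corollary}

\begin{proof}
The upper bound follows from $\asdim\HH^2=2$. Suppose there is a cover as above with $p=1$ and $r=7$.

Between consecutive levels of $\Gamma$ lies a strip of triangles and quadrilaterals. Add a diagonal to each quadrilateral and fill in all the triangles. The result is a simplicial complex $\Sigma$ which is an increasing union of discs, hence simply connected. Send each word $w$ to a nearest point $\iota(w)\in X$. The map $\iota$ is boundedly finite-to-one, and neighbours in $\Sigma$ have images at most $6$ apart.

Choose $U_w\in\cU$ containing $\iota(w)$, and give $w$ a colour $i$ with $U_w\in\cU_i$. A \emph{cluster} is a connected component of the subgraph of $\Sigma$ spanned by one colour. Since $r>6$, the set $U_w$ is the same for all $w$ in a cluster $t$; call it $U_t$.

Let $T$ be the adjacency graph of the clusters, and let $g$ send each word to its cluster. Every triangle has two vertices of the same colour, so $g$ extends to a simplicial map $\Sigma\to T$. Clusters are connected, so this map is surjective on fundamental groups, and $T$ is a tree. Moreover $\iota(g^{-1}(B(t,R)))\subseteq N^R_6(U_t)$ for each integer $R\geq1$. Hence $M(n,R)=O(n^d)$ for each fixed $R$. This contradicts Proposition~\ref{prop:binomial} with $\lambda=1$ and $k=d+1$.
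\end{proof}

\section{The corank inequality}\label{sec:corank}

We now prove Theorem~\ref{thm:corank}. In this section trees include their edges, and products carry the $\ell^2$ metric. Write
\[
S=X\times T_3^\ell,\quad W=Y\times T_3^{\ell'},\quad n=\cork(X)+\ell,\quad m=\cork(Y)+\ell'.
\]
We use three classical facts.
\begin{enumerate}
\item A symmetric space without compact factor is a product $\R^e\times G/K$, with $G/K$ of non-compact type. Let $o$ be the base point of $G/K$ and let $G=NAK$ be an Iwasawa decomposition. The Lie algebra $\mathfrak n$ of $N$ is the sum of the positive root spaces, and $A\cdot o$ is a maximal flat. The maps $\exp:\mathfrak n\to N$ and $N\times A\to G/K$, $(x,a)\mapsto xa\cdot o$, are diffeomorphisms \cite[Chapters V and VI]{Helgason}. In particular the corank equals $\dim N$.
\item The space $W$ is $\CAT(0)$, so its balls are convex and its geodesics depend continuously on their endpoints \cite[II.1.4]{BH}.
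\item (Lebesgue's covering theorem.) In any open cover of $[0,1]^n$ with multiplicity at most $n$, some member meets two opposite faces. This follows from the version for finite closed covers \cite[Chapter IV]{HW} by shrinking a finite subcover.
\end{enumerate}

\subsection*{Step 1: Exponentially stretched cubes in the source}

\begin{lemma}\label{lem:cubes}
There are a constant $C$ and continuous maps $\phi_r:[0,1]^n\to S$, for integers $r\geq1$, such that
\begin{itemize}
\item the image of $\phi_r$ has diameter at most $Cr$; and
\item the preimage of each unit ball is covered by at most $C$ sets of diameter at most $C2^{-r}$.
\end{itemize}
\end{lemma}

\begin{proof}
Both properties pass to products of maps, so we treat the factors of $S$ separately. The Euclidean factor contributes nothing to $n$, and we use a single point of it.

For $T_3$, let $\phi_r:[0,1]\to T_3$ walk at constant speed around a binary subtree of depth $r$, crossing each edge twice. Each crossing takes time at most $2^{-r}$, and a unit ball meets boundedly many edges.

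For $G/K$, fix a Euclidean norm on $\mathfrak n$ making the root spaces orthogonal, and identify $[0,1]^{\dim N}$ with a unit cube in $\mathfrak n$. Choose $H$ in the Lie algebra of $A$ on which every positive root is at least $\log2$, and let $a=\exp(-H)$. Then $\Ad(a)$ has norm at most $1/2$ on $\mathfrak n$. Define
\[
\phi_r(v)=\exp(v)\,a^r\cdot o.
\]
We have $d(o,\phi_r(v))\leq d(o,\exp(v)\cdot o)+r\,d(o,a\cdot o)$, which gives the first property.

Suppose $\phi_r(v)$ and $\phi_r(v')$ lie in one unit ball, and write $\exp(v')=\exp(v)\exp(u)$ with $u\in\mathfrak n$. The element $a^{-r}\exp(u)a^r=\exp(\Ad(a)^{-r}u)$ of $N$ moves $o$ by at most $2$. So $\Ad(a)^{-r}u$ lies in a fixed compact set, and $|u|=O(2^{-r})$. The map $(v,u)\mapsto\log(\exp(v)\exp(u))$ is smooth, hence Lipschitz on compact sets, and it sends $(v,0)$ to $v$. Therefore $|v'-v|=O(2^{-r})$.
\end{proof}

\subsection*{Step 2: Flats in the target}

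\begin{lemma}\label{lem:flat}
Suppose $n>m$, and let $\gamma:[0,1]^n\to W$ be continuous. Then some connected set $E\subseteq[0,1]^n$ meets two opposite faces and has $\gamma(E)$ in the $1$-neighbourhood of a flat of dimension $\rk Y$.
\end{lemma}

\begin{proof}
Apply fact (1) to $Y$ to identify $W$ with $\R^e\times N\times A\times T_3^{\ell'}$, and let $p$ be the projection to $P=N\times T_3^{\ell'}$. Then $P$ is a polyhedron of dimension $m$, and the fibres of $p$ are flats of dimension $\rk Y$.

For $y\in P$, let $\Omega_y$ be the compact set of points in the image of $\gamma$ at distance at least $1$ from $p^{-1}(y)$. Then $P\setminus p(\Omega_y)$ is an open neighbourhood of $y$. Refine the cover by these neighbourhoods to an open cover of multiplicity at most $m+1\leq n$. Pull it back by $p\circ\gamma$ and pass to connected components. This gives an open cover of the cube with multiplicity at most $n$. By fact (3), some member $E$ meets two opposite faces. By construction $\gamma(E)$ misses some $\Omega_y$, so it lies within distance $1$ of $p^{-1}(y)$.
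\end{proof}

\subsection*{Conclusion of proof}

\begin{proof}[Proof of Theorem~\ref{thm:corank}]
Suppose that $n>m$ and that $f=(g,h):S\to W\times Z$ is regular with constant $\kappa$. Fix $r\geq1$. All implied constants below are independent of $r$.

Divide $[0,1]^n$ into a grid of subcubes, each with $\phi_r$-image of diameter at most $1$. Let $\gamma$ agree with $g\circ\phi_r$ at the grid points, and extend it by geodesic interpolation, one coordinate at a time. By fact (2), $\gamma$ is continuous and stays within $2\kappa$ of $g\circ\phi_r$. Let $E$ be the set given by Lemma~\ref{lem:flat}.

The sets $g(\phi_r(E))$ and $h(\phi_r(E))$ have diameter at most $C'r$, where $C'=\kappa(C+1)$. The first lies within $2\kappa+1$ of a flat of dimension $q=\rk Y$. Since $W$ has bounded geometry, it is covered by $O(r^q)$ open unit balls. The second has at most $V_Z(C'r)$ points. So $f(\phi_r(E))$ is covered by $O(r^qV_Z(C'r))$ open unit balls.

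By regularity and Lemma~\ref{lem:cubes}, the set $E$ is covered by $O(r^qV_Z(C'r))$ sets of diameter at most $C2^{-r}$. But $E$ is connected and meets opposite faces, so one coordinate projection maps it onto $[0,1]$. Hence
\[
2^r=O\big(r^qV_Z(C'r)\big).
\]
This fails for large $r$, because $Z$ has subexponential growth.
\end{proof}

\end{document}
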